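# Hasse principle for quartic double covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a nonsingular quartic form in at least $11$ variables over a number field $k$. We show that $F$ represents a nonzero square over $k$ as soon as it does so over every completion, provided that Schinzel's hypothesis holds and that elliptic curves over $k$ have finite Tate–Shafarevich groups. Under these two hypotheses, the Hasse principle therefore holds for all del Pezzo varieties of dimension at least $10$. For forms which are even in one variable we also treat lower dimensions, down to general del Pezzo surfaces of degree $2$ of this shape.

## Abridged version

Let $F$ be a nonsingular quartic form in $n+1$ variables over a number field $k$. The equation $w^2=F(x_0,\dots,x_n)$ defines a smooth double cover $X$ of $\mathbf P^n_k$, that is, a del Pezzo variety of degree $2$. Write (H) for Schinzel's hypothesis, and (Ш) for the statement that every elliptic curve over $k$ has a finite Tate–Shafarevich group.

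**Theorem.** *Suppose that (H) and (Ш) hold and that $n\ge 10$. If $X$ has points over all completions of $k$, then $X(k)$ is Zariski dense in $X$.*

**Corollary.** *Under (H) and (Ш), every del Pezzo variety of dimension at least $10$ over $k$ satisfies the Hasse principle.*

For comparison, the circle method gives the Hasse principle for $X$ unconditionally when $k=\mathbf Q$ and $n\ge 28$, and over any number field when $n\ge 47$. It is expected to hold for all $n\ge3$. In the range $3\le n\le 9$ we obtain it only for forms $F=ax^4+b(y)x^2+c(y)$ with $b\neq0$.

The proof uses the lines through a point $z\in\mathbf P^n(k)$ on which $F$ takes the shape $ax^4+bx^2+c$, with $z$ at $x=\infty$. Their inverse images in $X$ are curves of genus $1$ whose Jacobians have a rational point of order $2$. These lines are parametrised by a cubic hypersurface. For a well-chosen $z$, a tangent hyperplane section of this cubic is a rational variety over which Swinnerton-Dyer's descent can be carried out.

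## 1. Notation

Throughout, $k$ is a number field. For a place $v$ we write $k_v$ for the completion and $(\ ,\ )_v$ for the quadratic Hilbert symbol. If $v$ is finite, $\mathcal O_v$ is the ring of integers of $k_v$ and $\kappa_v$ is its residue field. Finite sets of places denoted $S$ or $T$ contain the archimedean places, and $\mathcal O_S$ is the ring of $S$-integers. The empty set has dimension $-1$.

We use (H) only through the following consequence, due to Serre [10, Lemma 4.1].

(H₁) *Let $P_1,\dots,P_r\in k[t]$ be irreducible, and let $T$ be a finite set of places containing a certain finite set that depends only on the $P_i$. Given $\lambda_v\in k_v$ for the finite $v\in T$, there is $\lambda\in\mathcal O_T$, arbitrarily close to these $\lambda_v$ and arbitrarily large at the archimedean places, such that each $P_i(\lambda)$ is a unit outside $T$ except at one place at most, where it is a uniformiser.*

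Suppose that the $P_i$ have degree at least $3$. By Siegel's theorem, only finitely many $\lambda\in\mathcal O_T$ make some $P_i(\lambda)$ a $T$-unit. We may then require that the exceptional place exists for every $i$.

## 2. The varieties $w^2=ax^4+bx^2+c$

Let $a\in k^\star$, and let $b$ and $c$ be forms over $k$ in $N\ge2$ variables, of degrees $2e$ and $4e$ with $e\ge1$. Put $\Delta=b^2-4ac$. Let $K$ be an extension of $k$ and let $u\in K^N$ satisfy $c(u)\Delta(u)\ne0$. We denote by $C_u$ the smooth projective curve of genus $1$ with affine equation
$$w^2=ax^4+b(u)x^2+c(u).$$
We call such a $u$ *soluble* if $C_u(K)\neq\emptyset$.

The curve $C_u$ is a torsor under the first of the elliptic curves
$$E_u:\ \eta^2=\xi\bigl(\xi^2-2b(u)\xi+\Delta(u)\bigr),\qquad E'_u:\ \eta^2=\xi\bigl(\xi^2+b(u)\xi+ac(u)\bigr).$$
These are related by dual $2$-isogenies $\varphi:E_u\to E'_u$ and $\varphi':E'_u\to E_u$. The coordinate $\xi$ identifies $E'_u(K)/\varphi E_u(K)$ and $E_u(K)/\varphi'E'_u(K)$ with subgroups $L(u)$ and $L'(u)$ of $K^\star/K^{\star2}$. By [17, X.4.9], a class $m$ lies in $L(u)$, respectively in $L'(u)$, if and only if there is a $K$-point on the smooth projective model of
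$$w^2=mx^4+b(u)x^2+ac(u)/m,\qquad\text{respectively}\qquad w^2=mx^4-2b(u)x^2+\Delta(u)/m .$$
In particular $ac(u)\in L(u)$ and $\Delta(u)\in L'(u)$, and $u$ is soluble if and only if $a\in L(u)$.

Both groups depend only on the image of $u$ in $\mathbf P^{N-1}(K)$. When $K=k_v$, they are locally constant in $u$, and by Tate's local duality each is the orthogonal complement of the other for the Hilbert symbol.

**Proposition 2.1.** *Let $K=k_v$, with $v$ finite and odd. Suppose that $a$ is a unit and that $b(u),c(u)\in\mathcal O_v$.*

*(i) If $c(u)$ and $\Delta(u)$ are units, then $L(u)$ and $L'(u)$ both consist of the classes of units.*

*(ii) If $c(u)$ is a uniformiser and $\Delta(u)$ is a unit, then $L(u)=k_v^\star/k_v^{\star2}$ and $L'(u)=1$.*

*(iii) If $\Delta(u)$ is a uniformiser and $c(u)$ is a unit, then $L(u)=1$ and $L'(u)=k_v^\star/k_v^{\star2}$.*

*Proof.* Let $m$ be a unit. In case (i), both curves attached to $m$ have good reduction, so they have $k_v$-points. The group of unit classes is its own orthogonal complement, which gives (i).

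In case (ii), $b(u)$ is a unit, and the first curve reduces to $w^2=x^2(mx^2+b(u))$. The conic $W^2=mx^2+b(u)$ has at least four points over $\kappa_v$, hence one with $x\ne0$, possibly at infinity. Hensel's lemma gives $m\in L(u)$. As $L(u)$ also contains the uniformiser $ac(u)$, it is the whole group, and $L'(u)=1$ by duality. Case (iii) is the same argument applied to the second curve. ∎

When $N=2$, we shall use the following condition.

(⋆) The form $b$ is nonzero, the forms $c$ and $\Delta$ are irreducible over $k$, and the residue fields of the closed points $c=0$ and $\Delta=0$ of $\mathbf P^1_k$ contain no quadratic extension of $k$.

**Theorem 2.2.** *Suppose that (H) and (Ш) hold, that $N=2$ and that (⋆) is satisfied. If $k_v^N$ contains a soluble vector for every place $v$, then $k^N$ contains a soluble vector $u$. If $a$ is not a square, $u$ can be chosen so that $C_u(k)$ is infinite.*

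We first draw the consequences that will be needed, and prove the theorem at the end of the section.

**Corollary 2.3.** *Theorem 2.2 remains true for $N\ge3$ if (⋆) is replaced by the condition that $b\ne0$ and that $c$ and $\Delta$ are absolutely irreducible.*

**Corollary 2.4.** *Suppose that (H) and (Ш) hold. Let $F=ax^4+b(y)x^2+c(y)$ be a nonsingular quartic form in $x,y_1,\dots,y_n$. The double cover $w^2=F$ of $\mathbf P^n_k$ satisfies the Hasse principle in each of the following cases:*

*(i) $n=2$ and (⋆) holds;*

*(ii) $n\ge3$ and $b\ne0$.*

Theorem 2.2 is an instance of Swinnerton-Dyer's method [19], [9], in the version for Jacobians with one rational point of order $2$. That version is due to Bender and Swinnerton-Dyer [2] and was developed by Colliot-Thélène [5] and Wittenberg [21, Chapter 2]. We claim no novelty for the argument, and give it in full because (⋆) makes it short. Wittenberg [20], [21, Chapter 3] used Hilbert's irreducibility theorem to pass from a family over a projective space to a pencil suited to this descent, and we do the same in Corollary 2.3.

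*Proof of Corollary 2.3.* Over the field generated by the coordinates of two indeterminate vectors $u_0,u_1$, the polynomials $c(tu_0+u_1)$ and $\Delta(tu_0+u_1)$ each have Galois group $\mathfrak S_{4e}$. This follows from Bertini's theorem and the uniform position theorem [1, III.1]. By Hilbert's theorem we can fix $u_0\in k^N$, with $b(u_0)c(u_0)\Delta(u_0)\ne0$, so that both groups are still $\mathfrak S_{4e}$ over $k(u_1)$.

The curve $C_{u_0}$ has a $k_v$-point for all $v$ outside a finite set $S$. Hilbert subsets of $k^N$ are dense in $\prod_{v\in S}k_v^N$ by [11]. Hence there is $u_1\in k^N$ which is soluble over $k_v$ for all $v\in S$, and for which both Galois groups over $k$ equal $\mathfrak S_{4e}$. An extension of degree $4e$ with this group has no intermediate field, so (⋆) holds on the span of $u_0$ and $u_1$. Theorem 2.2 applies to this span. ∎

*Proof of Corollary 2.4.* Since $F$ is nonsingular, $a\neq0$. The curve $C_y$ is the inverse image in the double cover of the line joining $(1:0)$ and $(0:y)$. On a smooth irreducible variety with a $k_v$-point, the $k_v$-points are Zariski dense, so local points yield soluble vectors. This proves (i).

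A singular zero $y$ of $c$ would give the singular zero $(0,y)$ of $F$. Because $4aF=(2ax^2+b)^2-\Delta$, a singular zero of $\Delta$ would also give one of $F$. So $c$ and $\Delta$ are nonsingular, hence absolutely irreducible when $n\ge3$, and (ii) follows from Corollary 2.3. ∎

**Proof of Theorem 2.2.** If $a$ is a square, every $C_u$ has rational points at infinity. Assume that it is not.

By weak approximation, we may choose the coordinate $t$ on $\mathbf P^1_k$ so that $\infty$ is soluble at every archimedean place. We view $b,c,\Delta$ as polynomials in $t$. The irreducible polynomials $c$ and $\Delta$ are coprime, since otherwise $c$ would be a constant multiple of $b^2$. Fix a finite set $S$ of places, containing those above $2$ and large enough for (H₁) to apply to $c$ and $\Delta$. We also require that $b,c\in\mathcal O_S[t]$, and that $a$ and the leading coefficients, discriminants and resultant of $c$ and $\Delta$ are $S$-units.

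A *datum* $\tau$ consists of a finite set $T\supset S$ and of soluble points $\lambda_v\in\mathbf P^1(k_v)$ for $v\in T$, with $\lambda_v=\infty$ exactly when $v$ is archimedean. Data exist by hypothesis. Let $G(\tau)$ be the group of $m\in k^\star/k^{\star2}$ that lie in $L(\lambda_v)$ for $v\in T$ and have even valuation outside $T$. Define $G'(\tau)$ in the same way from the groups $L'(\lambda_v)$. These groups are finite, and $a\in G(\tau)$.

Choose $\tau$ so that $|G(\tau)|\cdot|G'(\tau)|$ is minimal. We claim that
$$G(\tau)=\{1,a\},\qquad G'(\tau)=1.\tag{1}$$

Suppose that $m\in G(\tau)\setminus\{1,a\}$. By (⋆), the group $k^\star/k^{\star2}$ injects into the group of square classes of $k[t]/(\Delta)$. Chebotarev's theorem, applied to the primes of degree one of that field, gives a place $v\notin T$ such that $\Delta$ has a root in $k_v$, $a$ is a square in $k_v$, and $m$ is not. Add a uniformiser to this root to obtain $\lambda_v$. Then $\Delta(\lambda_v)$ is a uniformiser, $c(\lambda_v)$ is a unit, and $\lambda_v$ is soluble. Adjoining $(v,\lambda_v)$ to $\tau$ gives a datum $\tau^+$.

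By Proposition 2.1(iii), $G(\tau^+)$ is a subgroup of $G(\tau)$ that does not contain $m$. Now let $m'\in G'(\tau^+)$. The Hilbert symbol of $m$ and $m'$ is trivial on $T$ by duality, and trivial outside $T\cup\{v\}$ because both valuations are even. By the product formula, $(m,m')_v=1$. At $v$, the class $m$ is that of a nonsquare unit, so $m'$ has even valuation there. Thus $G'(\tau^+)\subset G'(\tau)$, which contradicts minimality.

Suppose next that $m'\in G'(\tau)\setminus\{1\}$. Working in $k[t]/(c)$, we find $v\notin T$ and $\lambda_v\in\mathcal O_v$ such that $m'$ is not a square in $k_v$ and $c(\lambda_v)$ is a uniformiser. By Proposition 2.1(ii), $\lambda_v$ is soluble, and adjoining it replaces $G'(\tau)$ by a subgroup not containing $m'$. The product formula shows as before that $G(\tau)$ does not grow. This second contradiction proves (1).

Now take $\lambda$ as in (H₁), so close to the $\lambda_v$ that it has the same local groups $L$ and $L'$ for all $v\in T$. Let $v_c$ and $v_\Delta$ be the places outside $T$ dividing $c(\lambda)$ and $\Delta(\lambda)$. They are distinct. Let $\mathrm{Sel}$ and $\mathrm{Sel}'$ be the Selmer groups of $\varphi$ and $\varphi'$ at $\lambda$. They consist of the classes in $k^\star/k^{\star2}$ that lie everywhere locally in $L$, respectively in $L'$.

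The symbol $(a,\Delta(\lambda))_v$ is trivial for $v\in T$ by duality. It is also trivial for $v\notin T\cup\{v_\Delta\}$, where both entries are units. Hence $a$ is a square at $v_\Delta$, and Proposition 2.1 gives $a\in\mathrm{Sel}$.

By the same proposition, an element of $\mathrm{Sel}$ has even valuation outside $T\cup\{v_c\}$. After multiplication by $ac(\lambda)$ if necessary, it therefore lies in $G(\tau)$. Similarly, an element of $\mathrm{Sel}'$ lies in $G'(\tau)$ after multiplication by $\Delta(\lambda)$ if necessary. Thus (1) gives
$$\mathrm{Sel}=\langle a,\,ac(\lambda)\rangle\simeq(\mathbf Z/2)^2,\qquad \mathrm{Sel}'=\langle\Delta(\lambda)\rangle\simeq\mathbf Z/2 .$$

The classes $ac(\lambda)$ and $\Delta(\lambda)$ come from rational points. It follows that $\text{Ш}(E'_\lambda)[\varphi']=0$, and then that $\text{Ш}(E_\lambda)[2]=\text{Ш}(E_\lambda)[\varphi]$ has order at most $2$. By (Ш) and Cassels' alternating pairing [4], this order is a square, so it is $1$. Hence $L(\lambda)=\mathrm{Sel}$ over $k$, and $\lambda$ is soluble. Finally, the rank $r$ of $E_\lambda(k)$ satisfies $2^{r+2}=|L(\lambda)|\,|L'(\lambda)|=8$. So $r=1$ and $C_\lambda(k)$ is infinite. ∎

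*Remark.* Hypothesis (Ш) was used only for $E_\lambda$, whose $2^\infty$-Selmer group has corank at most $1$. For such curves over $\mathbf Q$, a proof of finiteness has recently been announced by OpenAI; see [8, Theorem 1.2]. If that result is granted, all our statements for $k=\mathbf Q$ depend on (H) alone.

## 3. Smooth quartic double covers of $\mathbf P^n_k$ for $n\ge10$

**Theorem 3.1.** *Suppose that (H) and (Ш) hold. Let $n\ge10$, let $F$ be a nonsingular quartic form on $V=k^{n+1}$, and let $X$ be the double cover $w^2=F$ of $\mathbf P^n_k$. If $X(k_v)\ne\emptyset$ for every place $v$, then $X(k)$ is Zariski dense in $X$.*

A *del Pezzo variety* of dimension $n$ is a smooth, projective, geometrically connected variety whose anticanonical class is geometrically $(n-1)h$, with $h$ ample.

**Corollary 3.2.** *Under (H) and (Ш), del Pezzo varieties of dimension $n\ge10$ over $k$ satisfy the Hasse principle.*

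For $n\ge3$ the Brauer group of $X$ comes from $k$, so the Hasse principle for $X$ is a case of Colliot-Thélène's conjecture on rationally connected varieties [6]. The earlier results known to us come from the circle method. If $X$ has points everywhere locally, then so does the smooth quartic hypersurface $F=\gamma^2x_{n+1}^4$ for a suitable $\gamma\in k^\star$. A theorem of Marmon and Vishe [16] then gives a rational point when $k=\mathbf Q$ and $n\ge28$. Skinner's extension of Birch's theorem [18] gives one for any $k$ when $n\ge47$. These results are unconditional.

The corollary follows from the theorem and Fujita's classification [12]. For $n\ge10$ the degree $h^n$ is at most $4$, and $h$ generates the geometric Picard group. If there are points everywhere locally, $h$ is therefore the class of a line bundle over $k$. In degree $1$, the system $|h|$ has a single base point, which is rational. Degree $2$ is Theorem 3.1. In degree $4$ the variety is a smooth intersection of two quadrics in $\mathbf P^{n+2}_k$, and such intersections in $\mathbf P^m_k$ satisfy the Hasse principle for $m\ge8$ by [7]. In degree $3$ we use the following theorem of Browning and Vishe [3], which also enters the proof of Theorem 3.1.

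(BV) *A smooth cubic hypersurface of dimension at least $8$ over a number field has a rational point.*

We shall reduce Theorem 3.1 to Corollary 2.3. Let $\Phi$ be the symmetric $4$-linear form with $\Phi(y^4)=F(y)$, where exponents indicate repeated arguments. For $z\neq0$, set
$$V_z=\{y:\Phi(z^3y)=0\},\quad q_z(y)=6\Phi(z^2y^2),\quad g_z(y)=4\Phi(zy^3),\quad \Delta_z=q_z^2-4F(z)F .$$
Since $F$ is nonsingular, $V_z$ is a hyperplane. For $y\in V_z$ we have
$$F(xz+y)=F(z)x^4+q_z(y)x^2+g_z(y)x+F(y).\tag{2}$$
Let $H_z\subset\mathbf P(V_z)$ be the cubic $g_z=0$. For $y\in H_z$ with $F(z)F(y)\Delta_z(y)\ne0$, the inverse image in $X$ of the line through $z$ and $y$ is the curve of genus $1$
$$C_{z,y}:\quad w^2=F(z)x^4+q_z(y)x^2+F(y).$$

The next two propositions contain the geometry. They concern *every* hyperplane section of $H_z$. This is needed because we have no control over the point supplied by (BV), nor over its reductions.

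**Proposition 3.3.** *There is a dense open subset $U\subset\mathbf P^n_k$ such that the following hold for $z\in U(k)$.*

*(i) $F(z)\ne0$, and $q_z$ is nondegenerate on $V$.*

*(ii) $H_z$ is a smooth cubic hypersurface of dimension $n-2$.*

*(iii) For every hyperplane $\Lambda\subset V_z$, the subschemes of $\mathbf P(\Lambda)$ defined by $g_z=0$, by $g_z=F=0$ and by $g_z=\Delta_z=0$ are geometrically integral, of codimensions $1$, $2$ and $2$.*

**Proposition 3.4.** *There are a finite set $S$ of places and two nonconstant forms $f_1,f_2$ over $\mathcal O_S$, coprime over $k$, with the following property. Let $z\in\mathcal O_S^{n+1}$ be such that $F(z)\ne0$ and $f_1(z),f_2(z)$ generate the unit ideal of $\mathcal O_S$. Then for every hyperplane $\Lambda\subset V_z$ and every $v\notin S$, the cubic $H_z\cap\mathbf P(\Lambda)$ has a smooth $k_v$-point $y$ with $F(y)\Delta_z(y)\ne0$ and $C_{z,y}(k_v)\ne\emptyset$.*

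For forms $h_1,\dots,h_r$ on a projective space $\mathbf P^m$ over an algebraically closed field, let $\mathrm{Sing}(h_1,\dots,h_r)$ be the set of common zeros at which the $dh_i$ are linearly dependent. The first part of the next lemma is the tangency argument of Zak and of Fulton and Lazarsfeld [13, §7].

**Lemma 3.5.** *Suppose that every $h_i$ has degree at least $2$.*

*(i) Restricting the $h_i$ to a hyperplane raises $\dim\mathrm{Sing}$ by at most $1$.*

*(ii) If $\dim\mathrm{Sing}\le m-r-2$, the $h_i$ define an integral subscheme of codimension $r$.*

*Proof.* If (i) fails, the singular set of the restricted forms contains a complete integral curve $\Gamma$ disjoint from the original singular set. Along $\Gamma$, the linear form defining the hyperplane is uniquely of the form $\sum\mu_i\,dh_i$. Each $\mu_i$ is a section of $\mathcal O_\Gamma(1-\deg h_i)$ and hence is zero, which is absurd.

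In (ii), the subscheme is a complete intersection of positive dimension, regular in codimension $1$. It is therefore connected and normal. ∎

**Lemma 3.6.** *Let $B\subset\mathbf P^n_k$ be the closed set of those $z$ for which either $\dim\mathrm{Sing}(g_z)\ge1$ in $\mathbf P^n$, or $F(z)=\det q_z=0$. Then $B$ has codimension at least $2$.*

*Proof.* We work over $\bar k$. The gradient map $V\to V^\vee$ of $F$ is finite. In characteristic $0$, its restriction to any subvariety is therefore generically an immersion. Its differential at $y$ is a nonzero multiple of $z\mapsto\Phi(y^2z\,\cdot)$. So the points $y\in\mathbf P^n$ at which this differential has corank $r\ge1$ form a set of dimension at most $n-r$. Consequently
$$\{(z,y)\in\mathbf P^n\times\mathbf P^n:\ \Phi(zy^2\,\cdot)=0\}$$
has dimension at most $n-1$. Its fibre over $z$ is $\mathrm{Sing}(g_z)$, so the fibres of positive dimension lie over a set of dimension at most $n-2$.

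Now let $z$ be a general point of the affine cone $F=0$. A vector $u$ in the kernel of $q_z$ satisfies $\Phi(z^3u)=0$. It is thus tangent to the cone and killed by the differential of the gradient map, so $u=0$. Hence $\det q_z$ does not vanish identically on the irreducible hypersurface $F=0$. ∎

*Proof of Proposition 3.3.* We work over $\bar k$. Part (i) follows from Lemma 3.6. The linear system of the $g_z$ has no base point, so for general $z$ Bertini's theorem gives
$$\mathrm{Sing}(g_z)=\mathrm{Sing}(g_z,F)=\emptyset\quad\text{in }\mathbf P^n.\tag{3}$$
We next show that, for general $z$,
$$\mathrm{Sing}(g_z,\Delta_z)=\emptyset\quad\text{in }\mathbf P(V_z).\tag{4}$$
This is the smoothness of the variety of bitangents through a general point, for which see Hwang and Kim [14]. We check it directly for these equations.

Let $\ell\subset V$ be a $2$-dimensional subspace with $F|_\ell=R^2\ne0$, and let $Z\subset\mathbf P(\ell)$ be the scheme $R=0$, which has length $2$. Consider the linear map
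$$\rho_\ell:V\to H^0(Z,\mathcal O(3)),\qquad u\mapsto(\partial_uF)|_Z .$$
Call $\ell$ *special* if $\rho_\ell$ is not surjective. As $F$ is nonsingular, the image of $\rho_\ell$ generates $\mathcal O_Z(3)$. For special $\ell$ we thus have $\rho_\ell(u)=\theta(u)\sigma$, where $\sigma$ generates $\mathcal O_Z(3)$ and $\theta$ is a nonzero linear form on $V$.

A first-order deformation of the inclusion $\ell\to V$, along which $F$ remains a square, is a linear map $\psi:\ell\to V$ such that $R$ divides the quartic form $p\mapsto(\partial_{\psi(p)}F)(p)$. For special $\ell$, this form restricts on $Z$ to $(\theta\circ\psi)\sigma$. The linear form $\theta\circ\psi$ therefore vanishes on $Z$, so it is zero. Hence, for any smooth family of special subspaces, the differential of the evaluation map to $V$ is nowhere surjective. By generic smoothness, a general $z$ lies in no special subspace.

Take such a $z$, with $a=F(z)\neq0$. Let $y\in V_z$ be nonzero, with $g_z(y)=\Delta_z(y)=0$. By (2), $F$ is a square on $\ell=\langle z,y\rangle$, and $Z$ is given by $2ax^2+q_z(y)=0$. Differentiating (2) at $y$ in a direction $u\in V_z$ and reducing modulo this equation, we get
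$$\rho_\ell(u)=dg_z(u)\,x-\frac1{4a}\,d\Delta_z(u).$$
Moreover $\rho_\ell(z)=0$ and $V=\bar kz\oplus V_z$. Since $\rho_\ell$ is surjective, $dg_z$ and $d\Delta_z$ are independent on $V_z$. This proves (4).

By (4), $H_z$ is smooth along $\Delta_z=0$. For the remaining points, consider the equations $\Phi(z^3y)=\Phi(zy^3)=0$ on $\mathbf P^n\times\mathbf P^n$. Their differentials are
$$\bigl(3\Phi(z^2y\,\cdot),\ \Phi(z^3\,\cdot)\bigr)\qquad\text{and}\qquad\bigl(\Phi(y^3\,\cdot),\ 3\Phi(zy^2\,\cdot)\bigr),$$
and the first is nonzero. Suppose that the second is $\mu$ times the first. Evaluating the first components at $y$ and the second components at $z$ gives
$$F(y)=3\mu\,\Phi(z^2y^2),\qquad 3\Phi(z^2y^2)=\mu F(z).$$
Hence $F(z)F(y)=9\Phi(z^2y^2)^2$, which says that $\Delta_z(y)=0$. So the two equations define a smooth subscheme of codimension $2$ in the open set $\Delta_z(y)\ne0$. Generic smoothness of its first projection proves (ii).

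Finally, apply Lemma 3.5(i) twice to (3) and once to (4). Each of the three systems in (iii) has a singular set of dimension at most $1$ in $\mathbf P(\Lambda)\simeq\mathbf P^{n-2}$. As $1\le n-6$, Lemma 3.5(ii) gives (iii). ∎

*Proof of Proposition 3.4.* By Lemma 3.6, there are coprime nonconstant forms $f_1,f_2$ vanishing on $B$. Choose $S$ containing the places above $2$ and $3$, so that $F,f_1,f_2$ are defined over $\mathcal O_S$ and $F$ is nonsingular modulo every $v\notin S$. The conditions defining $B$ define a closed subset of $\mathbf P^n_{\mathcal O_S}$. After enlarging $S$, the forms $f_1,f_2$ vanish on it.

Fix $z$, $\Lambda$ and $v\notin S$, and reduce modulo $v$. The vector $z$ is primitive, and the saturated lattice of $\Lambda$ reduces to a hyperplane of the reduction of $V_z$. We keep the same letters for the reductions and work over $\bar\kappa_v$. By the assumption on $z$, we have $\dim\mathrm{Sing}(g_z)\le0$, and $F(z)$ and $\det q_z$ are not both zero.

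By Lemma 3.5, the cubic $g=g_z|_\Lambda$ and the quartic $F|_\Lambda$ are irreducible. In particular $g$ does not divide $F|_\Lambda$. We claim that $g$ does not divide $\Delta_z|_\Lambda$ either.

If $F(z)=0$, then $\Delta_z=q_z^2$ and $q_z$ is nondegenerate. Since $\dim\Lambda=n-1>(n+1)/2$, we have $q_z|_\Lambda\ne0$, and the claim follows.

Suppose that $a=F(z)\ne0$ and that $\Delta_z|_\Lambda=g\theta$ for a linear form $\theta$, possibly zero. On the hyperplane $\bar\kappa_vz\oplus\Lambda$, identity (2) becomes
$$4aF(xz+y)=\bigl(2ax^2+q_z(y)\bigr)^2+g(y)\bigl(4ax-\theta(y)\bigr).$$
This hyperplane section of $F=0$ is singular wherever $2ax^2+q_z$, $g$ and $4ax-\theta$ all vanish. That set has dimension at least $n-4>0$, which contradicts Lemma 3.5(i). The claim is proved.

By the Lang–Weil estimates, once $|\kappa_v|$ exceeds a constant depending only on $n$, the cubic $g=0$ has a smooth $\kappa_v$-point at which $F\Delta_z\ne0$. We add to $S$ the places with smaller residue field; this does not depend on $z$ or $\Lambda$. Hensel's lemma lifts the point to a smooth $k_v$-point $y$ of $H_z\cap\mathbf P(\Lambda)$.

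If $F(z)$ is a unit at $v$, then $C_{z,y}$ has good reduction, so it has a $k_v$-point. Otherwise $q_z(y)$ and $F(y)$ are units, and the affine equation of $C_{z,y}$ reduces to the smooth conic $w^2=q_z(y)x^2+F(y)$. This conic has an affine $\kappa_v$-point, which lifts. ∎

**Proof of Theorem 3.1.** Take $U$, $S$, $f_1$, $f_2$ as in the two propositions. Enlarge $S$ so that, for $v\notin S$, the form $f_1$ is nonzero modulo $v$ and $|\kappa_v|>\deg f_1$. For $v\in S$, let $\Omega_v$ be the set of points of $U(k_v)$ at which $F$ is a square. It is open, and it is nonempty because $X$ is smooth and has a $k_v$-point.

*Choice of $z$.* We construct $z\in\mathcal O_S^{n+1}$ whose class lies in every $\Omega_v$, and such that $f_1(z),f_2(z)$ generate the unit ideal.

By weak approximation, choose $z_0\in\mathcal O_S^{n+1}$ with class in every $\Omega_v$ and with $f_1(z_0)\neq0$. Let $\Sigma$ be the finite set of places outside $S$ dividing $f_1(z_0)$. Choose also $z_1\in\mathcal O_S^{n+1}$ with class in every $\Omega_v$, such that $f_1(z_1)$ is a unit at each place of $\Sigma$ and such that $z_0,z_1$ span a line disjoint from $f_1=f_2=0$. This last condition holds on a dense Zariski open set, because $f_1=f_2=0$ has codimension $2$ and does not contain $z_0$.

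The polynomials $f_1(z_1+tz_0)$ and $f_2(z_1+tz_0)$ are then coprime over $k$. So they have a common root modulo $v$ for only finitely many $v\notin S\cup\Sigma$. At each such $v$ the first polynomial has unit leading coefficient, and we select a residue class that is not one of its roots. Take an integer $\lambda$ of $k$ in the selected classes, close to $0$ at the finite places of $S\cup\Sigma$ and large at the archimedean places. Then $z=z_1+\lambda z_0$ has the required properties.

Put $a=F(z)$. If $a$ is a square, there is a rational point of $X$ above $z$. Assume from now on that it is not.

*A rational family of lines.* By Proposition 3.3(ii) and (BV), the cubic $H_z$ has a rational point. A smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational [15], so $H_z(k)$ is Zariski dense. Choose $y_0\in H_z(k)$ with $F(y_0)\Delta_z(y_0)\ne0$, at which the second fundamental form of $H_z$ is nonzero. Let $\Lambda\subset V_z$ be the tangent hyperplane at $y_0$, and put $H'=H_z\cap\mathbf P(\Lambda)$. Writing $\Lambda=ky_0\oplus k^{n-2}$, we have
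$$g_z(ty_0+u)=tQ(u)+P(u),$$
where $Q$ is a nonzero quadratic form and $P$ is a cubic form. They are coprime, since $H'$ is geometrically integral. The formula
$$y(u)=P(u)y_0-Q(u)u$$
defines an isomorphism between the open subsets $Q\ne0$ of $\mathbf P^{n-3}$ and of $H'$. Set
$$b(u)=q_z(y(u)),\qquad c(u)=F(y(u)),\qquad \Delta(u)=b(u)^2-4ac(u)=\Delta_z(y(u)).$$
We are in the situation of Section 2, with $e=3$, $N=n-2$ and $C_u=C_{z,y(u)}$.

*The hypotheses of Corollary 2.3.* Modulo $Q$ we have $c\equiv F(y_0)P^4$ and $\Delta\equiv\Delta_z(y_0)P^4$, so $c$ and $\Delta$ are prime to $Q$. On $Q\ne0$, their zero schemes are isomorphic to open subschemes of $H'\cap\{F=0\}$ and $H'\cap\{\Delta_z=0\}$. These are geometrically integral by Proposition 3.3(iii). Hence $c$ and $\Delta$ are absolutely irreducible.

The nondegenerate form $q_z$ does not vanish on $\Lambda$, which has codimension $2$ in $V$. It therefore does not vanish on the integral cubic $H'$, and $b\ne0$.

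For $v\in S$, the element $a$ is a square in $k_v$, so every $u\in k_v^N$ with $c(u)\Delta(u)\ne0$ is soluble. For $v\notin S$, Proposition 3.4 gives a smooth point $y\in H'(k_v)$ with $C_{z,y}(k_v)\ne\emptyset$. Moving $y$ slightly, we may assume that it lies in $Q\ne0$, and it then comes from a soluble vector.

*Conclusion.* Corollary 2.3 gives $u\in k^N$ such that $C_u(k)$ is infinite. The curve $C_u\subset X$ covers a line through $z$. So, whether or not $a$ is a square, the point $z\in U$ lies in the Zariski closure of the image of $X(k)$ in $\mathbf P^n_k$. The argument applies equally with $U$ replaced by any dense open subset of $U$. This image is therefore dense, and $X(k)$ is Zariski dense in $X$. ∎
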